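\documentclass{article}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\EE}{\mathbb E}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Burr's Conjecture up to an iterated logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Burr conjectured that every digraph with chromatic number $2k-2$ contains every oriented tree on $k$ vertices. The ideas behind the recent proof of the Erd\H os--S\'os Conjecture settle this for antidirected trees, but for general trees the best bound has been $O(k\log k)$. We give a short proof that chromatic number $k\cdot 2^{O(\log^* k)}$ is enough. Moreover, all the trees can be found at a common root, even after any $k$ other vertices are deleted. We also obtain Burr's exact bound for arborescences, up to reversal: every digraph with chromatic number $2k-2$ contains all out-arborescences on $k$ vertices or all in-arborescences on $k$ vertices. This is best possible.
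\end{abstract}

A graph with chromatic number $k$ contains every tree on $k$ vertices. In 1980, Burr proposed that orienting the edges should cost only a factor of two:\footnote{Digraphs are finite and have no loops or repeated edges, though two vertices may be joined in both directions. The chromatic number $\chi(D)$ of a digraph $D$ is that of its underlying graph. Copies need not be induced, and $\log$ has base $2$.}

\begin{conjecture}\label{burrconj}(Burr's Conjecture \cite{burr})
Let $D$ be a digraph with chromatic number at least $2k-2$, where $k\ge2$. Then $D$ contains a copy of every oriented tree on $k$ vertices.
\end{conjecture}

The value $2k-2$ cannot be lowered, since a regular tournament on $2k-3$ vertices has no vertex with $k-1$ out-neighbours. The conjecture contains Sumner's conjecture on tournaments, which K\"uhn, Mycroft and Osthus \cite{kmo} proved for large $k$. It holds for directed paths, by the Gallai--Roy theorem \cite{gallai,roy}, for paths with two blocks \cite{aht}, and for acyclic digraphs \cite{directed}; the survey of Stein \cite{stein} describes further results. For general trees and general digraphs, Burr showed that chromatic number $(k-1)^2$ suffices. This was roughly halved by Addario-Berry, Havet, Linhares Sales, Reed and Thomass\'e \cite{directed}, reduced to $O(k^{3/2})$ by Bessy, Gon\c calves and Reinald \cite{bgr}, and very recently reduced to $O(k\log k)$ by Fan, Lu and Chen \cite{flc}.

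The proof of the Erd\H os--S\'os Conjecture by GPT-6 Astra \cite{astra} has had striking consequences for digraphs. Riordan and Scott \cite{rs}, and independently Santos, Stein and Williams \cite{ssw}, adapted it to show that average outdegree greater than $k-2$ forces every antidirected tree on $k$ vertices, and this gives Conjecture~\ref{burrconj} for such trees. In an eulerian digraph the same density forces every oriented tree on $k$ vertices \cite{mv,rs}. However, a complete bipartite graph with all edges directed the same way contains no trees other than antidirected ones, so the general conjecture cannot be reached through density alone.

Our main result is that Conjecture~\ref{burrconj} holds up to a factor that grows more slowly than any fixed iterate of the logarithm. As usual, $\log^*k$ is the number of times that $\log$ must be applied to $k$ to obtain a number that is at most $1$.

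\begin{theorem}\label{th:main}
Let $D$ be a digraph with chromatic number at least $200k\cdot10^{\log^*k}$. Then $D$ contains a copy of every oriented tree on $k$ vertices.
\end{theorem}

We have not tried to optimize the constants. We do not prove Burr's Conjecture, and a linear bound remains open.

The proof gives a good deal more than one copy of each tree. Say that a vertex $v$ of $D$ is a {\em $k$-universal root} if, for every rooted oriented tree $T$ with at most $k$ vertices and every set $W$ of at most $k$ vertices other than $v$, there is a copy of $T$ in $D-W$ rooted at $v$.

\begin{theorem}\label{th:robust}
In any digraph, the vertices that are not $k$-universal roots induce a subdigraph with chromatic number less than $200k\cdot10^{\log^*k}$.
\end{theorem}

Clearly Theorem~\ref{th:robust} implies Theorem~\ref{th:main}.

Finally, we consider a natural family of trees that are far from antidirected. An {\em out-arborescence} is a rooted tree with every edge directed away from the root, and an {\em in-arborescence} is a rooted tree with every edge directed towards the root. Havet and Thomass\'e \cite{ht} proved Sumner's conjecture for arborescences. In general digraphs, they are singled out in \cite{bgr} as an obstacle to further progress, and no linear bound is known for them. We show that Burr's bound holds exactly if the digraph is allowed to choose the direction.

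\begin{theorem}\label{th:arb}
Let $A$ be an out-arborescence with $a\ge2$ vertices, and let $B$ be an in-arborescence with $b\ge2$ vertices. Then every digraph with chromatic number at least $a+b-2$ contains a copy of $A$ or a copy of $B$.

In particular, for $k\ge2$, every digraph with chromatic number at least $2k-2$ contains every out-arborescence on $k$ vertices or contains every in-arborescence on $k$ vertices.
\end{theorem}

The second statement is sharp, as the regular tournament above contains neither the out-star nor the in-star on $k$ vertices.

We proceed as follows. In Section~\ref{sec:obstructions} we define obstructions, which are the main new tool, and deduce Theorem~\ref{th:robust} from a statement about them. Section~\ref{sec:kernels} contains a lemma on digraphs of bounded outdegree, and Section~\ref{sec:trees} completes the proof of Theorems~\ref{th:main} and~\ref{th:robust}. Theorem~\ref{th:arb} is proved in Section~\ref{sec:arb}, which uses only the definitions from Section~\ref{sec:obstructions}.

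Let us say what is taken from earlier work. The plan of repeatedly deleting a set of small chromatic number is that of \cite{directed,bgr,flc}, and the way in which we split a rooted tree is similar to the induction in \cite{rs}. Our Lemma~\ref{lem:kernel} is a variant of the absorbing set theorem of Fan, Lu and Chen \cite{flc}, in which one out-neighbour is replaced by many; its proof follows theirs closely. Fan, Lu and Chen apply their theorem to the host digraph, and pay $O(\log k)$ colours for each vertex of the tree. We instead apply it to an auxiliary digraph built from obstructions. We then pay once for about $\log k$ vertices of the tree, and the set that we delete is an instance of the same problem with $k$ replaced by $O(\log k)$. To the best of our knowledge this recursion is new, as are Theorems~\ref{th:main}, \ref{th:robust} and~\ref{th:arb}.

\section{Obstructions}\label{sec:obstructions}

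Let $v$ be a vertex of a digraph $D$. An {\em obstruction at $v$} is a pair $(T,W)$, where $T$ is a rooted oriented tree and $W\subseteq V(D)\setminus\{v\}$, such that $D-W$ contains no copy of $T$ rooted at $v$. Note that $T$ must have at least one edge. The {\em cost} of a pair $(T,W)$ is
\[
 2e(T)+|W|,
\]
and we write $h_D(v)$ for the least cost of an obstruction at $v$. This is an integer, and is at least $2$. We will often use the following observation: if $(T,W)$ is an obstruction at $v$ in $D$ and $v\in U\subseteq V(D)$, then $(T,W\cap U)$ is an obstruction at $v$ in $D[U]$.

For a positive integer $m$, let $F(m)$ be the supremum of $\chi(D)$ over all digraphs $D$ in which every vertex has an obstruction of cost at most $m$. Our goal is the following bound.

\begin{theorem}\label{th:F}
For every $k\ge1$ we have $F(3k)<200k\cdot10^{\log^*k}$.
\end{theorem}

To deduce Theorem~\ref{th:robust}, let $U$ be the set of vertices of $D$ that are not $k$-universal roots. Each vertex of $U$ has an obstruction of cost at most $2(k-1)+k$ in $D$, and hence also in $D[U]$. So $\chi(D[U])\le F(3k)$.

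In the definition of cost, an edge of $T$ is more expensive than a vertex of $W$. Thus, when we embed part of a tree and then forbid the vertices that we have used, the cost of the remaining task goes down. This leads to our key lemma, which says that if we restrict to a set on which $h_D$ is almost constant, then only a small part of each tree is needed.

\begin{lemma}\label{lem:restrict}
Let $U\subseteq V(D)$, and let $a$ be an integer such that $h_D(u)\ge a$ for all $u\in U$. Let $v\in U$, and let $(T,W)$ be an obstruction at $v$ in $D$ with cost $c$. Then there is a rooted oriented tree $T_0$ with $e(T_0)\le c-a+1$ such that $(T_0,W\cap U)$ is an obstruction at $v$ in $D[U]$.
\end{lemma}

\begin{proof}
Let $j=c-a+1$; since $c\ge h_D(v)\ge a$, we have $j\ge1$. If $e(T)\le j$ then we take $T_0=T$. Otherwise, let $T_0$ be any subtree of $T$ that contains the root and has exactly $j$ edges. Suppose for a contradiction that there is an embedding $\phi$ of $T_0$ into $D[U\setminus W]$ that maps the root to $v$.

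For $x\in V(T_0)$, let $T_x$ be the component of $T-E(T_0)$ containing $x$, rooted at $x$. Note that $e(T_x)\le e(T)-j$. We extend $\phi$ to the trees $T_x$ one at a time, always avoiding $W$. When we reach $T_x$, let $W'$ consist of $W$ together with all the vertices used so far, apart from $\phi(x)$. These used vertices are images of vertices outside $T_x$, so $|W'|\le |W|+e(T)-e(T_x)$. Hence
\[
 2e(T_x)+|W'|\le e(T)+e(T_x)+|W|\le c-j=a-1.
\]
Since $\phi(x)\in U$, we have $h_D(\phi(x))\ge a$, and so $(T_x,W')$ is not an obstruction at $\phi(x)$ in $D$. Thus $D-W'$ contains a copy of $T_x$ rooted at $\phi(x)$, which we add to our embedding.

At the end we have a copy of $T$ in $D-W$ rooted at $v$, contradicting the fact that $(T,W)$ is an obstruction.
\end{proof}

Already this gives a quadratic bound, which will be the base of our recursion.

\begin{lemma}\label{lem:base}
For every $m\ge1$ we have $F(m)\le4m^2$.
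\end{lemma}

\begin{proof}
Suppose that $h_D(v)\le m$ for all $v$. For $2\le a\le m$, let $U_a$ be the set of vertices with $h_D(v)=a$. Given $v\in U_a$, apply Lemma~\ref{lem:restrict} with $U=U_a$ to an obstruction $(T,W)$ at $v$ of cost $a$. The resulting tree $T_0$ is a single edge, so $W$ contains either all out-neighbours of $v$ in $U_a$ or all in-neighbours of $v$ in $U_a$. Also, $|W|\le m-2$.

We can therefore split $U_a$ into two sets, one inducing a digraph of maximum outdegree at most $m-2$, and the other a digraph of maximum indegree at most $m-2$. In each of them, every subgraph of the underlying graph has average degree at most $2m-4$, so $2m-3$ colours suffice. Hence $\chi(D[U_a])\le4m$, and we sum over $a$.
\end{proof}

\section{Approximate kernels}\label{sec:kernels}

A {\em kernel} in a digraph is a set $Z$ such that the vertices outside $Z$ have an out-neighbour in $Z$, while the vertices inside $Z$ do not. Kernels need not exist. The next lemma provides a substitute, provided that we count out-neighbours at a logarithmic scale and allow $Z$ to come in two parts.

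\begin{lemma}\label{lem:kernel}
Let $m\ge2$ and $d\ge100\log m$ be integers, and let $H$ be a digraph with maximum outdegree at most $m$. Then there are disjoint sets $Z_0,Z_1\subseteq V(H)$ such that:
\begin{itemize}
\item every vertex outside $Z_0\cup Z_1$ has at least $d$ out-neighbours in $Z_0\cup Z_1$; and
\item for $i=0,1$, every vertex of $Z_i$ has at most $2d$ out-neighbours in $Z_i$.
\end{itemize}
\end{lemma}

No assumption is made about indegrees. The method of proof, including the layers that deal with this difficulty, is due to Fan, Lu and Chen \cite{flc}. We give the details because we need a different statement.

Besides Brouwer's fixed point theorem, we use two standard tools (see \cite{as}). The first is the Chernoff bound. Let $Y$ be a sum of independent $\{0,1\}$-valued random variables, let $\mu>0$ and let $0<\delta<1$. If $\EE Y\le\mu$ then $\Pr(Y\ge(1+\delta)\mu)\le e^{-\delta^2\mu/3}$, and if $\EE Y\ge\mu$ then $\Pr(Y\le(1-\delta)\mu)\le e^{-\delta^2\mu/2}$. The second is the Lov\'asz Local Lemma \cite{el}. Suppose that each of finitely many events has probability at most $p$, and is mutually independent of all but at most $q$ of the others. If $ep(q+1)\le1$, then with positive probability none of the events occurs.

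\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
There are three steps.

\medskip
{\em (1) There is a partition of $V(H)$ into layers $L_0,L_1,\dots$ such that each $H[L_j]$ has maximum indegree less than $4m^2$, and every out-neighbour of a vertex of $L_j$ lies in a layer $L_{j'}$ with $j'\ge j-1$.}
\smallskip

Let $n_\ell(v)$ be the number of directed walks of length $\ell$ that end at $v$, and set
\[
 \pi(v)=\sum_{\ell\ge0}(2m)^{-\ell}n_\ell(v).
\]
The series converges, as $H$ has at most $|V(H)|m^\ell$ directed walks of length $\ell$. Considering the last edge of a walk, we see that
\begin{equation}\label{eq:pi}
 \pi(v)=1+\frac1{2m}\sum_{u\to v}\pi(u).
\end{equation}
Let $L_j=\{v:(2m)^j\le\pi(v)<(2m)^{j+1}\}$. If $u\in L_j$ and $u\to v$, then \eqref{eq:pi} gives $\pi(v)>(2m)^{j-1}$. If $v\in L_j$ has $s$ in-neighbours in $L_j$, then \eqref{eq:pi} gives $s(2m)^{j-1}<\pi(v)<(2m)^{j+1}$, so $s<4m^2$.

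\medskip
{\em (2) Let $L$ be a layer, and let $Z'\subseteq V(H)\setminus L$. Then there is a set $S\subseteq L$ such that every vertex of $S$ has at most $2d$ out-neighbours in $Z'\cup S$, and every vertex of $L\setminus S$ has at least $d$ out-neighbours in $Z'\cup S$.}
\smallskip

Write $\Gamma^+(v)$ for the out-neighbourhood of $v$. For $x\in[0,1]^L$ and $v\in L$, let
\[
 y_v(x)=|\Gamma^+(v)\cap Z'|+\sum_{w\in\Gamma^+(v)\cap L}x_w.
\]
Consider the map that simultaneously replaces each coordinate $x_v$ by the point of $[0,1]$ closest to $x_v+3d/2-y_v(x)$. This is a continuous map from $[0,1]^L$ to itself, so it has a fixed point $x$. At the fixed point, $x_v>0$ implies $y_v(x)\le3d/2$, and $x_v<1$ implies $y_v(x)\ge3d/2$.

Choose $S\subseteq L$ at random, including each $v$ independently with probability $x_v$. Let $Y_v=|\Gamma^+(v)\cap(Z'\cup S)|$, so that $\EE Y_v=y_v(x)$. Let $E_v$ be the event that either $x_v>0$ and $Y_v>2d$, or $x_v<1$ and $Y_v<d$. The Chernoff bound, with $\mu=3d/2$ and $\delta=1/3$, gives
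\[
 \Pr(E_v)\le2e^{-d/18}\le2m^{-8}.
\]
The event $E_v$ is determined by the choices made at the out-neighbours of $v$ in $L$. There are at most $m$ of these, and by (1) each has fewer than $4m^2$ in-neighbours in $L$. So $E_v$ is mutually independent of all but at most $4m^3-1$ of the other events. Since $e\cdot2m^{-8}\cdot4m^3<1$ for $m\ge2$, with positive probability no $E_v$ occurs. Fix such an outcome, itself of positive probability. Then vertices of $S$ have $x_v>0$, and vertices of $L\setminus S$ have $x_v<1$, so $S$ is as required.

\medskip
{\em (3) Choosing $Z_0$ and $Z_1$.}
\smallskip

Fix $i\in\{0,1\}$, and go through the non-empty layers $L_j$ with $j\equiv i\pmod2$ in decreasing order of $j$. At each layer we apply (2), where $Z'$ is the union of the sets chosen so far for this value of $i$. Let $Z_i$ be the union of all the sets chosen. By (1), a vertex of $L_j$ has no out-neighbours in $L_{j-2},L_{j-4},\dots$, so its number of out-neighbours in $Z_i$ is not affected by later choices. Both conclusions of the lemma now follow from (2).
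\end{proof}

\section{Trees}\label{sec:trees}

We now prove Theorem~\ref{th:F}. The idea is to look at the vertices whose obstructions are most expensive, and take an approximate kernel in the digraph that joins each of them to the set $W$ in its obstruction. Deleting the kernel makes these obstructions cheaper, while Lemma~\ref{lem:restrict} shows that each part of the kernel has very cheap obstructions of its own.

\begin{lemma}\label{lem:recursion}
If $m\ge2$ and $d\ge100\log m$ are integers, then
\[
 F(m)\le2\lceil m/d\rceil F(4d).
\]
\end{lemma}

\begin{proof}
Let $n\le m$ be an integer, and let $D$ be a digraph with $h_D(v)\le n$ for every vertex $v$. We will find a set $Z\subseteq V(D)$ such that
\begin{equation}\label{eq:step}
 \chi(D[Z])\le2F(4d)\qquad\text{and}\qquad h_{D-Z}(v)\le n-d\ \text{ for all }v\notin Z.
\end{equation}
This is enough. Indeed, if we start with $n=m$ and repeat this step $\lceil m/d\rceil$ times, then any remaining vertex has an obstruction of cost at most $0$, so no vertex remains.

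Let $M$ be the set of vertices with $h_D(v)\ge n-d+1$. For each $v\in M$, fix an obstruction $(T_v,W_v)$ at $v$ of cost $h_D(v)$. Let $H$ be the digraph on $M$ in which the out-neighbourhood of $v$ is $W_v\cap M$. As $|W_v|\le m$, we can apply Lemma~\ref{lem:kernel} to $H$. Let $Z_0$ and $Z_1$ be the resulting sets, and let $Z=Z_0\cup Z_1$.

First consider a vertex $v\notin Z$. If $v\notin M$, then $h_{D-Z}(v)\le h_D(v)\le n-d$. If $v\in M$, then $|W_v\cap Z|\ge d$, and so $(T_v,W_v\setminus Z)$ is an obstruction at $v$ in $D-Z$ of cost at most $n-d$. This gives the second part of \eqref{eq:step}.

Now consider a vertex $v\in Z_i$. Apply Lemma~\ref{lem:restrict} to $(T_v,W_v)$, with $U=Z_i$ and $a=n-d+1$. Since $(T_v,W_v)$ has cost at most $n$, we obtain a tree $T_0$ with at most $d$ edges such that $(T_0,W_v\cap Z_i)$ is an obstruction at $v$ in $D[Z_i]$. We know that $|W_v\cap Z_i|\le2d$, so this obstruction has cost at most $4d$. As this holds for every $v\in Z_i$, we have $\chi(D[Z_i])\le F(4d)$, which gives the first part of \eqref{eq:step}.
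\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:F}]
Let $t_0=16$ and $t_{j+1}=2^{t_j}$, so that $\log^*k\le j+3$ if and only if $k\le t_j$. We show by induction on $j$ that
\begin{equation}\label{eq:tower}
 F(m)\le64000\cdot10^j\,m\qquad\text{for all }m\le1000t_j.
\end{equation}
For $j=0$ this follows from Lemma~\ref{lem:base}. Suppose that \eqref{eq:tower} holds for $j$. To prove it for $j+1$, we need only consider $m$ with $1000t_j<m\le1000t_{j+1}$. Let $d=250t_j$. Then $100\log m\le100(t_j+10)\le d$, so Lemma~\ref{lem:recursion} applies. Also $m>4d$, so $\lceil m/d\rceil\le5m/(4d)$. Since $4d=1000t_j$, the inductive hypothesis gives
\[
 F(m)\le2\cdot\frac{5m}{4d}\cdot64000\cdot10^j\cdot4d=64000\cdot10^{j+1}\,m,
\]
which completes the induction.

If $k\ge5$, then we apply \eqref{eq:tower} with $m=3k$ and $j=\log^*k-3\ge0$, and obtain $F(3k)\le192k\cdot10^{\log^*k}$. If $k\le4$, then Lemma~\ref{lem:base} gives $F(3k)\le36k^2\le144k$.
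\end{proof}

The factor $10^{\log^*k}$ arises only because a constant factor is lost at each level of the recursion. We do not know whether $F(m)=O(m)$; this would give a linear bound in Burr's Conjecture.

\section{Arborescences}\label{sec:arb}

In this section we prove Theorem~\ref{th:arb}. Here we delete one independent set at a time, so we cannot expect every remaining vertex to have an out-neighbour in the deleted set. We therefore keep track of two quantities, chosen so that a deleted neighbour is useful whichever way the edge is directed.

\begin{proof}[Proof of Theorem~\ref{th:arb}]
Suppose that $D$ contains neither $A$ nor $B$. We will partition $V(D)$ into at most $a+b-3$ independent sets.

Throughout the proof, obstructions are taken in the whole digraph $D$. Call an obstruction $(T,W)$ an {\em out-obstruction} if $T$ is an out-arborescence, and an {\em in-obstruction} if $T$ is an in-arborescence. Let $\eps=1/a$. For $X\subseteq V(D)$ and $v\notin X$, define
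\begin{align*}
 f_X(v)&=\min\{(1+\eps)e(T)+|W\setminus X|:(T,W)\text{ is an out-obstruction at }v\},\\
 g_X(v)&=\min\{e(T)+|W\cap X|:(T,W)\text{ is an in-obstruction at }v\}.
\end{align*}
We think of $X$ as the set of vertices that have already been coloured. As $X$ grows, $f_X(v)$ can only decrease, and $g_X(v)$ can only increase. Since $(A,\emptyset)$ and $(B,\emptyset)$ are obstructions at every vertex, we have $1<f_X(v)\le(1+\eps)(a-1)<a$ and $1\le g_X(v)\le b-1$. So, writing $\psi_X=f_X-g_X$, we always have
\begin{equation}\label{eq:range}
 2-b<\psi_X(v)<a-1.
\end{equation}

\begin{claim}\label{cl:edge}
Let $v,w\notin X$, and suppose that $v\to w$ is an edge of $D$.
\begin{itemize}
\item[(i)] If $f_X(w)\ge f_X(v)$, then $f_{X\cup\{w\}}(v)\le f_X(v)-1$.
\item[(ii)] If $g_X(v)\ge g_X(w)$, then $g_{X\cup\{v\}}(w)\ge g_X(w)+1$.
\end{itemize}
\end{claim}

\begin{proof}
Given an arborescence $T$ with root $r$ and at least one edge, choose a neighbour $s$ of $r$, and let $T_1$ and $T_2$ be the components of $T-rs$, rooted at $r$ and $s$ respectively. These are arborescences of the same kind as $T$, and $e(T)=e(T_1)+e(T_2)+1$.

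For (i), let $(T,W)$ be an out-obstruction at $v$ that attains $f_X(v)$. It is enough to show that $w\in W$, so suppose not. We have
\[
 (1+\eps)e(T_1)+|(W\cup\{w\})\setminus X|\le f_X(v)-\eps,
\]
so $(T_1,W\cup\{w\})$ is not an obstruction at $v$. Let $S$ be the vertex set of a copy of $T_1$ that is rooted at $v$ and avoids $W\cup\{w\}$. Then $(T_2,W\cup S)$ is an obstruction at $w$, since otherwise we could use the edge $v\to w$ to complete a copy of $T$ in $D-W$ rooted at $v$. As $|S|=e(T_1)+1$, it follows that
\[
 f_X(w)\le(1+\eps)e(T_2)+|W\setminus X|+e(T_1)+1\le f_X(v)-\eps,
\]
a contradiction.

For (ii), since $g_X$ is a minimum of integers, it is enough to show that $v\in W$ for {\em every} in-obstruction $(T,W)$ at $w$ that attains $g_X(w)$. Suppose that $v\notin W$. As $v\notin X$, we have
\[
 e(T_1)+|(W\cup\{v\})\cap X|<g_X(w),
\]
so there is a copy of $T_1$ that is rooted at $w$ and avoids $W\cup\{v\}$. Let $S$ be its vertex set. As before, $(T_2,W\cup S)$ is an obstruction at $v$. Since $w\in S\setminus X$, we have $|S\cap X|\le e(T_1)$, and so
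\[
 g_X(v)\le e(T_2)+|W\cap X|+e(T_1)=g_X(w)-1,
\]
again a contradiction.
\end{proof}

Now suppose that $X\ne V(D)$, and let $\beta$ be the maximum of $\psi_X(v)$ over $v\notin X$. We will find an independent set $I$, disjoint from $X$, such that
\begin{equation}\label{eq:round}
 \psi_{X\cup I}(v)\le\beta-1\qquad\text{for all }v\notin X\cup I.
\end{equation}

Let $M=\{v\notin X:\psi_X(v)>\beta-1\}$. List the vertices of $M$ in decreasing order of $g_X$, breaking ties in decreasing order of $f_X$, and then arbitrarily. If $u$ comes before $v$ in this list, then
\begin{equation}\label{eq:order}
 g_X(u)\ge g_X(v)\qquad\text{and}\qquad f_X(u)\ge f_X(v).
\end{equation}
Indeed, this is clear when $g_X(u)=g_X(v)$. Otherwise $g_X(u)\ge g_X(v)+1$, and since $\psi_X(u)>\beta-1\ge\psi_X(v)-1$, we get $f_X(u)>f_X(v)$.

Choose $I$ greedily: go through the list, and add each vertex to $I$ unless it is adjacent to a vertex already in $I$. Let $v\notin X\cup I$. If $v\notin M$, then $\psi_{X\cup I}(v)\le\psi_X(v)\le\beta-1$. If $v\in M$, then $v$ is adjacent to an earlier vertex $u\in I$, and \eqref{eq:order} holds. If $v\to u$, then by Claim~\ref{cl:edge}(i), adding $u$ to $X$ decreases $f_X(v)$ by at least $1$. If $u\to v$, then by Claim~\ref{cl:edge}(ii), adding $u$ to $X$ increases $g_X(v)$ by at least $1$. In either case $\psi_{X\cup I}(v)\le\psi_X(v)-1$, and \eqref{eq:round} follows.

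Finally, start with $X=\emptyset$, and repeatedly replace $X$ by $X\cup I$. By \eqref{eq:range} and \eqref{eq:round}, a vertex $v$ that is still outside $X$ after $a+b-3$ rounds satisfies
\[
 \psi_X(v)<(a-1)-(a+b-3)=2-b,
\]
which contradicts \eqref{eq:range}. Hence $\chi(D)\le a+b-3$.

For the second statement of the theorem, if some out-arborescence $A$ on $k$ vertices is missing from $D$, then we apply the first statement to $A$ and each in-arborescence on $k$ vertices in turn.
\end{proof}

\end{document}
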